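\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{On the gaps of the semigroup of a Seifert rational homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and N\'emethi associated a numerical semigroup with every negative definite Seifert
rational homology sphere. They showed that the integral homology spheres give precisely the
strongly flat semigroups, and in general they expressed the Frobenius number through a minimal
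cycle of the Lipman cone. We give short elementary proofs of both results. The Frobenius formula
follows from one linear identity on the legs of the plumbing graph and a rounding argument.
The same argument describes every gap of the semigroup.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the nonzero homogeneous functions on a normal weighted homogeneous surface
singularity form a numerical semigroup. If the link $M$ is a rational homology sphere, this
semigroup $\cS_M$ depends only on the Seifert invariants. L\'aszl\'o and N\'emethi \cite{LN}
identified it for integral homology spheres, and proved in general that its Frobenius number is
$$f_{\cS_M}=\gamma+\frac1{|e|}-\check s .$$
Here $\gamma$ and $e$ are explicit in the Seifert invariants, and $\check s$ is the central
coefficient of the minimal anti-nef cycle in the class of $Z_K+E_0^*$.

Their proof of this formula has two stages. First they find the Frobenius number of an
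$\cS_M$--module $\cM_M$, using generalized Laufer computation sequences, a duality for the
Riemann--Roch function along them, and a vanishing theorem. Then they attach a new vertex with
decoration $-n\ll0$ to the graph, identify $\cS_M$ with the module of the new graph, and compare
the minimal cycles of the two lattices. The later articles \cite{BL,BLN1,BLN2} quote the formula
from \cite{LN}, and we know of no other proof of it.

In this note we show directly that
$$\Z\setminus\cS_M=\Big\{\gamma+\frac1{|e|}-m_0(l')\ :\ l'\ \mbox{anti-nef},\ [l']=[Z_K+E_0^*]\Big\},$$
where $m_0$ is the central coefficient. The formula follows by taking the largest element of each
side. The equality of sets is the easier statement to prove, because it does not require us to
locate the minimal cycle. The proof uses only the intersection numbers of the given graph, and
none of the tools listed above. It yields the Frobenius number of $\cM_M$ at the same time.

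Two ideas come from earlier work. The reflection $l'\mapsto Z_K-l'$ also underlies the duality in
\cite[\S5]{LN}. Successive rounding along a leg is the standard way to write down the smallest
cycle with given central coefficient which is anti-nef on the legs, see \cite[\S11]{NOSZ}.
We use a variant which rounds strictly downwards.

We also include a proof of the theorem on strongly flat semigroups. In \cite{LN} it is deduced
from the description of the principal cycles of splice quotient singularities. Can and Karakurt
\cite[Theorem 4.1]{CK} had obtained arithmetically one inclusion, and equality on the interval
$[0,\gamma]$. Our argument is of the same kind as theirs. It rests on the classical normal form
given by the Chinese remainder theorem, and we claim no new idea for this part. An extension of
that theorem to flat semigroups is due to Baja and L\'aszl\'o \cite{BL}.

\section{Seifert manifolds and their semigroups}

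\subsection{Notations and preliminaries}

\subsubsection{The graph}
Let $\Gamma$ be a star-shaped graph with $d\geq1$ legs and all genus decorations zero.
(In \cite{LN} one has $d\geq3$; we do not need this.) The central vertex has decoration $-b_0$.
The vertices of the $i$th leg, read from the centre outwards, have decorations
$-b_{i1},\ldots,-b_{i\nu_i}$, where $b_{ij}\geq2$ and
$$\alpha_i/\omega_i=[b_{i1},\ldots,b_{i\nu_i}]:=b_{i1}-1/(b_{i2}-1/(\cdots-1/b_{i\nu_i})),\qquad
0<\omega_i<\alpha_i,\quad \gcd(\alpha_i,\omega_i)=1.$$
We assume that $\Gamma$ is negative definite, equivalently that
$e:=-b_0+\sum_i\omega_i/\alpha_i$ is negative, and we set
$$\gamma:=\frac1{|e|}\Big(d-2-\sum_{i=1}^d\frac1{\alpha_i}\Big).$$
The plumbed $3$--manifold $M$, taken with its Seifert fibration, is a rational homology sphere.
The order of $H_1(M,\Z)$ is $\alpha_1\cdots\alpha_d|e|$, see eg. \cite[\S11]{NOSZ}.

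\subsubsection{Cycles}
Let $L$ be the lattice with one base element $E_v$ for each vertex; we write these as $E_0$ and
$E_{ij}$. The number $(E_v,E_v)$ is the decoration of $v$. For $v\neq w$, the number $(E_v,E_w)$
is $1$ if $v$ and $w$ are adjacent and $0$ otherwise. Put
$L':=\{l'\in L\otimes\Q: (l',L)\subset\Z\}$. We write $[l']$ for the class of $l'$ in $H:=L'/L$,
and $m_0(l')$ for its $E_0$--coefficient.

Set $E:=\sum_vE_v$. The cycles $Z_K,E_0^*\in L'$ are defined by
$$(Z_K,E_v)=(E_v,E_v)+2\ \ \mbox{for all $v$},\qquad (E_0^*,E_0)=-1,\qquad (E_0^*,E_{ij})=0.$$
The anti-nef cycles of class $h\in H$, that is, the $h$--part of the Lipman cone, form the set
$$\cS'_h:=\{l'\in L'\ :\ [l']=h,\ \ (l',E_v)\leq0\ \mbox{for all $v$}\}.$$
It has a least element $s_h$ for the coefficientwise order \cite{NOSZ}, so
$m_0(s_h)=\min m_0(\cS'_h)$. As in \cite{LN} we put
$$s:=m_0(s_{[Z_K]}),\qquad \check s:=m_0(s_{[Z_K+E_0^*]}).$$

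\subsection{The semigroup and the module}
For $\ell\in\Z$ define
$$N(\ell):=b_0\ell-\sum_{i=1}^d\Big\lceil\frac{\ell\omega_i}{\alpha_i}\Big\rceil,$$
and let
$$\cS_M:=\{\ell\in\Z:N(\ell)\geq0\},\qquad \cM_M:=\{\ell\in\Z:N(\ell)\geq-1\}.$$
The function $N$ is superadditive, $N(0)=0$, and $|e|\ell-d<N(\ell)\leq|e|\ell$. Hence $\cS_M$ is
a numerical semigroup, and the Frobenius numbers
$$f_{\cS_M}:=\max(\Z\setminus\cS_M),\qquad f_{\cM_M}:=\max(\Z\setminus\cM_M)$$
exist. Since $N(1)=b_0-d$, we have $f_{\cS_M}\geq1$ if $b_0<d$. Otherwise $\cS_M=\Z_{\geq0}$ and
$f_{\cS_M}=-1$.

The connection with singularities is Pinkham's theorem \cite{P}. If $\oplus_{\ell\geq0} R_\ell$ is
the graded ring of a normal weighted homogeneous singularity with the above Seifert invariants,
then $\dim R_\ell=\max\{0,1+N(\ell)\}$, and the geometric genus is
$\sum_{\ell\geq0}\max\{0,-1-N(\ell)\}$. Thus $\cS_M=\{\ell:R_\ell\neq0\}$, and the singularity is
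non-rational exactly when $f_{\cM_M}\geq1$. The proofs below do not use these interpretations.

\section{Integral homology spheres and strongly flat semigroups}

\subsection{}
Let $\alpha_1,\ldots,\alpha_d\geq2$ be integers, and put $\alpha:=\alpha_1\cdots\alpha_d$ and
$a_i:=\alpha/\alpha_i$. If the $\alpha_i$ are pairwise coprime, the semigroup $G(a_1,\ldots,a_d)$
generated by the $a_i$ is called \emph{strongly flat} \cite{RChW}. (Allowing $\alpha_i=1$ would
only add the redundant generator $\alpha$.)

The manifold $M$ is an integral homology sphere if and only if $\alpha|e|=1$, that is,
\begin{equation}\label{eq:ZHS}
b_0\alpha-\sum_i\omega_ia_i=1.
\end{equation}
A common divisor of two of the $\alpha_i$ divides the left hand side, so (\ref{eq:ZHS}) forces
them to be pairwise coprime. Conversely, for pairwise coprime $\alpha_i$ the congruences
$\omega_ia_i\equiv-1\pmod{\alpha_i}$ give the unique solution of (\ref{eq:ZHS}) with
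$0<\omega_i<\alpha_i$. The resulting manifold is denoted by $\Sigma(\alpha_1,\ldots,\alpha_d)$.
For $d\leq2$ it is $S^3$ with a Seifert fibration.

\begin{thm}[{\cite[\S4]{LN}}]
If $M=\Sigma(\alpha_1,\ldots,\alpha_d)$, then $\cS_M=G(a_1,\ldots,a_d)$. Hence a numerical
semigroup is strongly flat if and only if it is the semigroup of a Seifert integral homology sphere.
\end{thm}

\begin{proof}
Fix $\ell\in\Z$ and put $r_i:=\alpha_i\lceil\ell\omega_i/\alpha_i\rceil-\ell\omega_i$, so that
$0\leq r_i<\alpha_i$. Multiplying (\ref{eq:ZHS}) by $\ell$ gives
$$\ell=\alpha N(\ell)+\sum_ir_ia_i.$$
If $N(\ell)\geq0$, this shows that $\ell\in G(a_1,\ldots,a_d)$, since $\alpha=\alpha_1a_1$.
Conversely, let $\ell=\sum_in_ia_i$ with $n_i\in\Z_{\geq0}$. Modulo $\alpha_i$ the number $a_i$ is
invertible, while $\alpha$ and the other $a_j$ vanish. Hence $n_i\equiv r_i\pmod{\alpha_i}$, so
$n_i\geq r_i$, and $\alpha N(\ell)=\sum_i(n_i-r_i)a_i\geq0$.
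\end{proof}

\section{The Frobenius numbers of $\cS_M$ and $\cM_M$}

\subsection{Gaps and anti-nef cycles}
Now let $M$ be any negative definite Seifert rational homology sphere.

\begin{thm}\label{thm:main}
For every $k\in\Z$ one has
$$\{\ell\in\Z\ :\ N(\ell)\leq k-2\}=
\Big\{\gamma+\frac k{|e|}-m_0(l')\ :\ l'\in\cS'_{[Z_K+kE_0^*]}\Big\}.$$
\end{thm}

The left hand side is $\Z\setminus\cS_M$ for $k=1$, and $\Z\setminus\cM_M$ for $k=0$.
Taking maxima we get the formulae of L\'aszl\'o and N\'emethi.

\begin{cor}\label{cor:frob}
$\displaystyle f_{\cS_M}=\gamma+\frac1{|e|}-\check s$ \ and \ $f_{\cM_M}=\gamma-s$.
\end{cor}

The first is \cite[Theorem 6.2.3]{LN}, stated there for $b_0<d$. The second is proved in
\cite[\S5]{LN} for non-rational graphs.

\subsection{The proof of Theorem \ref{thm:main}}

\subsubsection{An identity on the legs}
Put $q_{ij}:=1/[b_{ij},\ldots,b_{i\nu_i}]>0$ for $1\leq j\leq\nu_i$, and $q_{i,\nu_i+1}:=0$. Then
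$$q_{i1}=\omega_i/\alpha_i\qquad\mbox{and}\qquad b_{ij}=1/q_{ij}+q_{i,j+1}.$$
For a rational cycle $x=m_0(x)E_0+\sum_{i,j}x_{ij}E_{ij}$ set $x_{i0}:=m_0(x)$,
$x_{i,\nu_i+1}:=0$, and
$$\varepsilon_{ij}:=q_{ij}\,x_{i,j-1}-x_{ij}\qquad(1\leq j\leq\nu_i+1).$$
Substituting the expression for $b_{ij}$ in $(x,E_{ij})=x_{i,j-1}-b_{ij}x_{ij}+x_{i,j+1}$, we obtain
\begin{equation}\label{eq:leg}
(x,E_{ij})=\frac{\varepsilon_{ij}}{q_{ij}}-\varepsilon_{i,j+1}\quad(1\leq j\leq\nu_i),
\qquad\mbox{where}\ \ \varepsilon_{i,\nu_i+1}=0.
\end{equation}

\subsubsection{Reformulation}
Let $C:=Z_K-E+kE_0^*$. Since $(Z_K-E,E_v)$ is $2$ minus the valency of $v$,
$$(C,E_{ij})=0\ \ (j<\nu_i),\qquad (C,E_{i\nu_i})=1,\qquad (C,E_0)=2-d-k.$$
The central coefficient of $C$ is well known, and we can also read it off from (\ref{eq:leg}).
For $x=C$ that identity gives $\varepsilon_{i1}=q_{i1}\cdots q_{i\nu_i}=1/\alpha_i$. (The product
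telescopes: in lowest terms, the numerator of $q_{ij}=1/(b_{ij}-q_{i,j+1})$ is the denominator of
$q_{i,j+1}$.) So the $E_{i1}$--coefficient of $C$ is $(\omega_im_0(C)-1)/\alpha_i$. Therefore
$2-d-k=(C,E_0)=e\,m_0(C)-\sum_i1/\alpha_i$, that is, $m_0(C)=\gamma+k/|e|$.

The cycles of class $[Z_K+kE_0^*]$ are the cycles $l'=C-x$ with $x\in L$, and for them
$\gamma+k/|e|-m_0(l')=m_0(x)$. Such an $l'$ is anti-nef if and only if
\begin{itemize}
\item[(a)] $(x,E_{ij})\geq0$ for $j<\nu_i$, and $(x,E_{i\nu_i})\geq1$, for every $i$;
\item[(b)] $(x,E_0)\geq2-d-k$.
\end{itemize}
Thus we have to show that an integer $\ell$ satisfies $N(\ell)\leq k-2$ if and only if some
$x\in L$ with $m_0(x)=\ell$ satisfies (a) and (b).

\subsubsection{The two implications}\label{sss:two}
Assume that such an $x$ exists. By (a) and (\ref{eq:leg}) we have $\varepsilon_{i\nu_i}>0$, and
$\varepsilon_{ij}\geq q_{ij}\varepsilon_{i,j+1}$ for $j<\nu_i$. Hence $\varepsilon_{ij}>0$ for all
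$j\leq\nu_i$. For $j=1$ this says that the integer $x_{i1}$ is smaller than
$\ell\omega_i/\alpha_i$, so $x_{i1}\leq\lceil\ell\omega_i/\alpha_i\rceil-1$. Now (b) gives
$$2-d-k\leq(x,E_0)=-b_0\ell+\sum_ix_{i1}\leq-N(\ell)-d,$$
and so $N(\ell)\leq k-2$.

Conversely, assume that $N(\ell)\leq k-2$. Define $x\in L$ by $m_0(x)=\ell$ and
\begin{equation}\label{eq:round}
x_{ij}:=\lceil q_{ij}\,x_{i,j-1}\rceil-1\qquad(j=1,\ldots,\nu_i).
\end{equation}
Then $0<\varepsilon_{ij}\leq1$ for all $j\leq\nu_i$. By (\ref{eq:leg}), $(x,E_{ij})>-1$ for
$j<\nu_i$, and $(x,E_{i\nu_i})>0$. These intersection numbers are integers, so (a) holds.
Finally, $(x,E_0)=-N(\ell)-d\geq2-d-k$, which is (b). \qed

\subsection{The minimal cycle}

\begin{remark}\label{rem:cycle}
The proof also recovers the whole cycle $s_h$, $h=[Z_K+kE_0^*]$, from the largest integer $\ell$
with $N(\ell)\leq k-2$. Namely, $s_h=C-x$, where $x$ is given by (\ref{eq:round}) for this $\ell$.
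Indeed, $y:=C-s_h\in L$ satisfies (a), and $m_0(y)=\ell$ by Theorem \ref{thm:main}. By the first
half of \ref{sss:two}, $y_{ij}\leq\lceil q_{ij}y_{i,j-1}\rceil-1$, hence $y\leq x$ by induction on
$j$. Thus $C-x\leq s_h$, and equality holds because $C-x\in\cS'_h$.
\end{remark}

\begin{example}
Take $b_0=1$ and the four legs $(5,1),(5,1),(7,1),(10,1)$, as in \cite[\S6]{LN}. Here
$\gamma=19/5$ and $1/|e|=14/5$. The values $N(1),\ldots,N(7)$ are $-3,-2,-1,0,1,0,1$, so
$\cS_M=\{0,4,5,6,\ldots\}$ and $f_{\cS_M}=3$. For $k=1$ and $\ell=3$ the rule (\ref{eq:round})
gives $x=3E_0$. Listing the central coefficient first, $C=(33/5,\,28/25,\,28/25,\,4/5,\,14/25)$.
By Remark \ref{rem:cycle},
$$s_{[Z_K+E_0^*]}=(18/5,\ 28/25,\ 28/25,\ 4/5,\ 14/25).$$
This is the cycle obtained in \cite{LN} by a Laufer computation sequence, and
Corollary \ref{cor:frob} reads $3=19/5+14/5-18/5$.
\end{example}

\end{document}
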